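\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\virtualdim}{virtual-dim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\slashed{\mathfrak{D}}_A^-}

\title{Deformations of the FNFN $Spin(7)$-Instanton\\ without the Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh showed that the moduli space of asymptotically conical $Spin(7)$-instantons on $\R^8$ has virtual dimension $1$ at the Fairlie--Nuyts--Fubini--Nicolai instanton for decay rates in $(-2,-1)$, and $9$ for rates in $(-1,0)$. We give a short proof which uses neither the Atiyah--Patodi--Singer theorem nor any matrix computation. One algebraic identity locates the critical rates and bounds the potential term of the twisted Dirac operator. A convexity argument in the radial variable then fixes the index.

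The proof also shows that the instanton is unobstructed, and that the only instantons near it are its dilates and translates.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
The anti-self-duality equation of four-dimensional gauge theory has an analogue on $8$-manifolds with a $Spin(7)$-structure. Its solutions are called $Spin(7)$-instantons, and much of the interest in their moduli spaces comes from the programme of Donaldson--Thomas \cite{DT}. The basic example lives on $\R^8$ and was found by Fairlie--Nuyts \cite{FN} and Fubini--Nicolai \cite{FuN}. We call it the FNFN instanton. At infinity it converges to the canonical connection on $S^7=Spin(7)/G_2$.

The deformation theory of instantons on asymptotically conical manifolds was set up by Driscoll \cite{Dr} for $G_2$ and by Ghosh \cite{Gh} for $Spin(7)$, using the analysis of Lockhart--McOwen \cite{LM} and Marshall \cite{Ma}. Ghosh gave a local model for the moduli space, whose virtual dimension is the index of a twisted Dirac operator. His main result is that, at the FNFN instanton, this index is $1$ for rates $\nu\in(-2,-1)$ and $9$ for $\nu\in(-1,0)$. The proof finds the critical rates by computing the matrix of the Dirac operator of $S^7$ on six representations of $Spin(7)$. It then finds the index at one rate by applying the Atiyah--Patodi--Singer theorem twice. This needs an eta invariant, which is obtained from a spectral flow and the eigenvalues of a $168\times168$ matrix. The same method is used in \cite{Gh2,Gh3}.

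In this paper we replace both computations. In the variable $t=\log r$, the Dirac equation reads
\[
\dot w=(L_0+\varphi(t)B)w,
\]
where $\varphi$ decreases from $1$ to $0$ and $B$ is algebraic. A single identity, Lemma \ref{identity}, gives the eigenvalues of $L_0$ in $(-4,0)$ and also the bound $\|B\|\le14/3$. Because $\varphi$ is monotone, this bound limits how fast a solution can decay. So the kernel vanishes at one rate and the cokernel at another, and these two facts determine the index. We also obtain the vanishing of the obstruction space, which is not proved in \cite{Gh} and which we have not found elsewhere.

The tools have known origins. Lemma \ref{identity} is a version for $1$-forms of the Kostant--Parthasarathy formula \cite{Ko}. That formula was applied to instantons on nearly $G_2$-manifolds by Singhal \cite{Si}, following Charbonneau--Harland \cite{CH}, and it is used together with Frobenius reciprocity in \cite{Gh}. We prove the version we need directly. The decay estimate uses the logarithmic convexity method of Agmon--Nirenberg \cite{AN}. The explicit deformations $\iota_YF_A$ appear in \cite{Gh}. No result of \cite{Gh} is assumed: we quote only general Lockhart--McOwen theory and standard facts about $G_2$ and $Spin(7)$.

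The paper is arranged as follows. Section \ref{sec2} fixes notation and states the results we quote. Section \ref{sec3} proves the local model theorem of \cite{Gh} by a condensed form of the standard argument \cite{DK}. It explains the term ``virtual dimension'', and the index computation does not depend on it. In Section \ref{sec4} we prove the algebraic identity and find the critical rates. In Section \ref{sec5} we prove the decay estimate and the main result.

\section{Preliminaries}\label{sec2}
\subsection{The Homogeneous Space \texorpdfstring{$Spin(7)/G_2$}{Spin(7)/G2}}
Write $\R^8=\R e_0\oplus\R^7$, with $Spin(7)$-form $\Phi=e^0\wedge\phi+*_7\phi$. The indices $a,b,c,p,q$ run from $1$ to $7$, the index $i$ runs from $8$ to $21$, and repeated indices are summed. Put $\epsilon_{abc}=-\phi_{abc}$ and $e_a\times e_b=\epsilon_{abc}e_c$. We use two standard facts \cite{Br}: $\epsilon_{abp}\epsilon_{abq}=6\delta_{pq}$, and the tensor $\epsilon_{cab}\epsilon_{bpq}-\delta_{cp}\delta_{aq}+\delta_{cq}\delta_{ap}$ is totally skew. Permuting $a,p,q$ cyclically in this tensor gives
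\begin{equation}\label{eps}
\epsilon_{cab}\epsilon_{bpq}=\epsilon_{cqb}\epsilon_{bap}+2\delta_{cp}\delta_{aq}-\delta_{cq}\delta_{ap}-\delta_{ca}\delta_{pq}.
\end{equation}
We have $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$. We identify $\Lambda^2_7$ with $\R^7$, rescaling its metric by a harmless constant, so that the projection is
\begin{equation}\label{pi7}
\pi_7(\omega)_c=\omega_{0c}-\tfrac12\epsilon_{cab}\omega_{ab}.
\end{equation}

Let $\fg=\mathfrak{spin}(7)$. It consists of the skew maps $X$ of $\R^8$ with $\langle X\cdot,\cdot\rangle\in\Lambda^2_{21}$, and we give it the inner product $-\frac38\tr(XY)$. The annihilator of $e_0$ is $\fh=\fg_2$, which acts on $\R^7$ by derivations of $\times$. Let $I_i$ be an orthonormal basis of $\fh$. By (\ref{pi7}), the complement $\fm=\fh^\perp$ has the orthonormal basis
\begin{equation}\label{Ia}
I_ae_0=e_a,\qquad I_ay=-\langle e_a,y\rangle e_0+\tfrac13\,e_a\times y\quad(y\in\R^7).
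\end{equation}
We identify the $G_2$-modules $\fm$ and $\R^7$ by $I_a\mapsto e_a$. Evaluating $[I_a,I_b]$ on $e_0$ and using invariance of the inner product, we find
\begin{equation}\label{bracket}
[I_a,I_b]=\tfrac23\epsilon_{abc}I_c+\langle I_ie_a,e_b\rangle I_i,\qquad \epsilon_{cab}[I_a,I_b]=4I_c.
\end{equation}

Let $C_\fg=-I_aI_a-I_iI_i$ and $C_\fh=-I_iI_i$ be the Casimir operators, which are non-negative. We write $c_V$ for the eigenvalue of $C_\fg$ on an irreducible $Spin(7)$-module $V$, and $c_W$ for that of $C_\fh$ on an irreducible $G_2$-module $W$. Taking traces gives $c_{\R^8}=7$ and $c_\fm=16/3$. The first value fixes the constant in the usual formula $c_V=\frac43\sum_{j=1}^3m_j(m_j+7-2j)$ for the highest weight $(m_1,m_2,m_3)$. Writing $V_7$ for the vector representation, we have
\begin{equation}\label{cas}
c_{\R^8}=7,\quad c_{V_7}=8,\quad c_\fg=\tfrac{40}3;\qquad c_\fm=\tfrac{16}3,\quad c_\fh=\tfrac{32}3.
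\end{equation}
The last value comes from $14c_\fh+7c_\fm=\tr_\fg C_\fh=14c_\fg$. The modules $\R^8$, $V_7$ and $\fg$ are the fundamental ones, and $c_V$ is superadditive in the highest weight. Hence every other non-trivial $V$ has $c_V\ge14$. We also recall the decomposition into irreducible $G_2$-modules
\begin{equation}\label{mm}
\fm\otimes\fm=\R\oplus\fm\oplus\fh\oplus S^2_0\fm.
\end{equation}

\subsection{Weighted Spaces and Lockhart--McOwen Theory}
A $Spin(7)$-manifold $X$ is \emph{asymptotically conical} (AC) if it is identified outside a compact set with $(R,\infty)\times\Sigma$, where $\Sigma$ is a compact nearly $G_2$-manifold, and its $Spin(7)$-form converges with all derivatives to that of the cone, at a negative power of the radius $r$. Let $\varrho\ge1$ be a smooth function equal to $r$ far out. The weighted Sobolev space $W^k_\mu$ has the norm
\[
\|\xi\|_{k,\mu}^2=\sum_{j\le k}\int_X|\varrho^{j-\mu}\nabla^j\xi|^2\varrho^{-8}\dvol.
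\]
For $k\ge5$, elements of $W^k_\mu$ are continuous and $O(\varrho^\mu)$, and multiplication $W^k_\mu\times W^k_{\mu'}\to W^k_{\mu+\mu'}$ is bounded.

\begin{thm}[\cite{LM,Ma}]\label{LM}
Let $D$ be an elliptic operator of order $m$ on $X$, asymptotic to an elliptic operator $D_C$ on the cone which is homogeneous of degree $-m$. Call $\mu\in\R$ a critical weight if $D_C$ has a non-zero homogeneous solution whose degree has real part $\mu$.
\begin{enumerate}
\item If $\xi\in W^m_\mu$ and $D\xi\in W^k_{\mu-m}$, then $\xi\in W^{k+m}_\mu$, with the corresponding estimate.
\item If $\mu$ is not critical, then $D:W^{k+m}_\mu\to W^k_{\mu-m}$ is Fredholm. Its cokernel is dual to the kernel of the formal adjoint $D^*$ in $W^m_{m-8-\mu}$.
\item If $\mu<\mu'$ are not critical, then the index at $\mu'$ minus the index at $\mu$ is the dimension of the space of solutions of $D_C$ which are finite sums of terms $r^\lambda(\log r)^j\eta$, with $\eta$ a section on $\Sigma$ and $\mu<\operatorname{Re}\lambda<\mu'$.
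\end{enumerate}
\end{thm}

\subsection{Instantons and their Moduli Space}
Let $P\to X$ be a principal bundle with compact structure group and adjoint bundle $\fg_P$. Let $E$ be the bundle associated to a faithful orthogonal representation. A connection $A$ is a \emph{$Spin(7)$-instanton} if $\pi_7F_A=0$. It is \emph{AC} if, for some connection $A_\Sigma$ over $\Sigma$ and some $\nu_0<0$, we have $|\nabla^j(A-A_\Sigma)|=O(r^{\nu_0-1-j})$ for all $j$.

Fix such an instanton, an integer $k\ge4$ and a rate $\nu<0$. Let $\mathcal A=A+W^{k+1}_{\nu-1}(\Lambda^1\otimes\fg_P)$. Let $\mathcal G$ be the group of gauge transformations $g$ with $g-1\in W^{k+2}_\nu(\End E)$. The \emph{moduli space} $\mathcal M(A_\Sigma,\nu)\subset\mathcal A/\mathcal G$ consists of the classes of instantons. The linearised equation with Coulomb gauge is the twisted Dirac operator
\[
\D:W^{k+1}_{\nu-1}(\Lambda^1\otimes\fg_P)\to W^k_{\nu-2}\big((\Lambda^0\oplus\Lambda^2_7)\otimes\fg_P\big),\qquad \alpha\mapsto(-d_A^*\alpha,\pi_7d_A\alpha).
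\]
We call $\nu$ a \emph{critical rate} if $\nu-1$ is a critical weight of $\D$. The kernel of $\D$ is the space of infinitesimal deformations $\mathcal I(A,\nu)$. For non-critical $\nu$, the \emph{obstruction space} $\mathcal O(A,\nu)$ is a complement to the image, and the \emph{virtual dimension} is the index $\dim\mathcal I(A,\nu)-\dim\mathcal O(A,\nu)$.

\section{The Local Model for Asymptotically Conical Instantons}\label{sec3}
\begin{thm}\label{kuranishi}
Let $A$ be an AC $Spin(7)$-instanton and let $\nu\in(-6,0)$ be non-critical. There are a neighbourhood $\mathcal U$ of $0$ in $\mathcal I(A,\nu)$ and a smooth map $\kappa:\mathcal U\to\mathcal O(A,\nu)$ with $\kappa(0)=0$, such that $\kappa^{-1}(0)$ is homeomorphic to a neighbourhood of $[A]$ in $\mathcal M(A_\Sigma,\nu)$. In particular, if $\mathcal O(A,\nu)=0$, the moduli space is a smooth manifold near $[A]$.
\end{thm}
\begin{proof}
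Consider $\Delta_A=d_A^*d_A:W^{k+2}_\nu\to W^k_{\nu-2}$, on $\fg_P$ or on $\End E$. On the cone, $r^\lambda\eta$ is harmonic exactly when $d_{A_\Sigma}^*d_{A_\Sigma}\eta=\lambda(\lambda+6)\eta$. So there are no critical weights in $(-6,0)$. By Theorem \ref{LM}, the kernel and cokernel are represented by decaying solutions of $\Delta_A\xi=0$. These vanish, since $|\xi|^2$ is subharmonic. Thus $\Delta_A$ is an isomorphism.

Let $S=\ker d_A^*\subset W^{k+1}_{\nu-1}$. The $\xi$-derivative of $d_A^*(e^\xi\cdot(A+\alpha)-A)$ at $(\alpha,\xi)=(0,0)$ is $-\Delta_A$. The implicit function theorem therefore gives a smooth map $s$ from a neighbourhood of $0$ in $W^{k+1}_{\nu-1}$ to $S$, equal to the identity on $S$, such that $A+s(\alpha)$ is gauge equivalent to $A+\alpha$.

Suppose that $g\cdot(A+\alpha)=A+\alpha'$ with $\alpha,\alpha'\in S$ and $g\in\mathcal G$. Then $d_Ag=g\alpha-\alpha'g$, so $\eta=g-1$ satisfies $\Delta_A\eta=d_A^*(\eta\alpha-\alpha'\eta)$. Hence
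\[
\|\eta\|_{k+2,\nu}\le C\big(\|\alpha\|_{k+1,\nu-1}+\|\alpha'\|_{k+1,\nu-1}\big)\|\eta\|_{k+2,\nu},
\]
and $g=1$ if $\alpha,\alpha'$ are small. So a small ball in $S$ maps continuously and injectively to $\mathcal A/\mathcal G$. This map is open, because an open subset $T$ of the ball has the same image as the open set $s^{-1}(T)$.

Near $[A]$, the moduli space is therefore the zero set of the smooth map $\mathcal F(\alpha)=\D\alpha+(0,\frac12\pi_7[\alpha\wedge\alpha])$. Let $\Pi$ be the projection onto $\mathcal O(A,\nu)$ along the image of $\D$. Then $(1-\Pi)\mathcal F$ is a submersion onto that image at $0$. Its zero set near $0$ is parametrised by a smooth embedding $\chi$ of a neighbourhood $\mathcal U\subset\mathcal I(A,\nu)$, with $\chi(0)=0$. Take $\kappa=\Pi\circ\mathcal F\circ\chi$.
\end{proof}

The quadratic term of $\mathcal F$ lies in $W^{k+1}_{\nu-2}$. By Theorem \ref{LM}(1) and induction, the zeros of $\mathcal F$ lie in every $W^l_{\nu-1}$, and these spaces all induce the same topology on them. The equation $d_Ag=g\alpha-\alpha'g$ gives the same gain of regularity for gauge transformations. So the local model is unchanged if we vary $k$ or use only smooth objects.

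\section{The Twisted Dirac Operator on \texorpdfstring{$S^7$}{S7}}\label{sec4}
\subsection{An Algebraic Identity}
Let $\tau$ be an orthogonal or unitary representation of $\fg$ on $V$, and put $\tau_a=\tau(I_a)$ and $\tau_i=\tau(I_i)$. For $u\in V$ and $v=(v_a)\in\fm\otimes V$, define
\begin{gather*}
(du)_a=\tau_au,\qquad d^*v=-\tau_av_a,\qquad (Kv)_c=\epsilon_{cab}\tau_av_b,\\
B_\tau(u,v)=(d^*v,\ du+Kv).
\end{gather*}
These operators commute with $G_2$, and $K$ and $B_\tau$ are self-adjoint.

\begin{lem}\label{identity}
We have $Kd=2d$, and hence $d^*K=2d^*$. If $V$ is irreducible, then on $\fm\otimes V$
\begin{equation}\label{key}
K^2+\tfrac23K+dd^*=c_V+\tfrac{16}3-C_\fh.
\end{equation}
\end{lem}
\begin{proof}
By (\ref{bracket}), $\epsilon_{cab}\tau_a\tau_b=2\tau_c$, which is the first claim. Combining this with (\ref{eps}),
\begin{align*}
(K^2v)_c&=2\epsilon_{cqb}\tau_bv_q+2\tau_q\tau_cv_q-\tau_a\tau_av_c-\tau_c\tau_qv_q\\
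&=-2(Kv)_c-(dd^*v)_c-\tau_a\tau_av_c+2[\tau_q,\tau_c]v_q.
\end{align*}
By (\ref{bracket}), the last term is the $c$-component of $\frac43Kv+2(I_i\otimes\tau_i)v$. Thus the left side of (\ref{key}) is $-\tau_a\tau_a+2I_i\otimes\tau_i$. So is the right side, since $C_\fh=\frac{16}3-\tau_i\tau_i-2I_i\otimes\tau_i$ on $\fm\otimes V$.
\end{proof}

\begin{cor}\label{bound}
For the adjoint representation, $\|B_{\ad}\|\le\frac{14}3$.
\end{cor}
\begin{proof}
Let $(u,v)$ be an eigenvector with eigenvalue $\lambda$. If $u=0$, then $Kv=\lambda v$. Since $dd^*$ and $C_\fh$ are non-negative, (\ref{key}) gives $\lambda^2+\frac23\lambda\le\frac{56}3$, that is, $-\frac{14}3\le\lambda\le4$.

If $u\ne0$, apply $d^*$ to $du+Kv=\lambda v$ and use $d^*v=\lambda u$. This gives $d^*du=\lambda(\lambda-2)u$. By (\ref{cas}), $d^*d=C_\fg-C_\fh\le8$ on $\fg$, so $-2\le\lambda\le4$.
\end{proof}

\subsection{The Dirac Operator in Polar Coordinates}
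Identify $\R^8\setminus\{0\}$ with $\R\times Spin(7)/G_2$ by $x=e^tge_0$, so that $r=e^t$. Let $e^a,e^i$ now denote the left-invariant coframe dual to $I_a,I_i$. Let $Q=Spin(7)\times_{G_2}Spin(7)$, with its canonical connection $A_\Sigma=e^iI_i$. For a function $\varphi(t)$, consider the connection
\begin{equation}\label{ansatz}
A=A_\Sigma+\varphi(t)\,e^aI_a.
\end{equation}
A $\fg_Q$-valued $1$-form is $\alpha=u\,dt+v_ae^a$. At each time $t$, the pair $w=(u,v)$ is a $G_2$-equivariant function from $Spin(7)$ to $\fg\oplus(\fm\otimes\fg)$, and $|w|=r|\alpha|$.

Let $R$ be the right regular representation, so that $R_a$ is differentiation along the left-invariant field $I_a$. Put $\nabla_a=R_a+\varphi\ad(I_a)$. In the coframe $(dt,e^a)$, the bracket (\ref{bracket}) gives
\begin{gather*}
(d_A\alpha)_{0c}=\dot v_c-\nabla_cu,\qquad (d_A\alpha)_{ab}=\nabla_av_b-\nabla_bv_a-\tfrac23\epsilon_{abc}v_c,\\
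-r^2d_A^*\alpha=\dot u+6u+\nabla_av_a.
\end{gather*}
The coframe $(r\,dt,re^a)$ is an orthonormal $Spin(7)$-coframe, so (\ref{pi7}) yields
\begin{equation}\label{polar}
\D\alpha=r^{-2}(\dot w-L_\varphi w),\qquad L_\varphi=B_R+\varphi B_{\ad}-\diag(6,2).
\end{equation}
Here $B_R$ differentiates $w$, while $B_{\ad}$ acts on its values. At each time, $L_\varphi$ is a self-adjoint elliptic operator on $S^7$. Since $\dvol=r^8dt\,\dvol_{S^7}$, the formal adjoint of $\D$ annihilates $\sigma$ exactly when
\begin{equation}\label{adjoint}
\dot z=-L_\varphi z,\qquad z=r^6\sigma.
\end{equation}

The cone operator is the case $\varphi=0$. As $L_0$ is self-adjoint, the equation $\dot w=L_0w$ has no solutions with logarithmic terms. So the critical rates are the eigenvalues of $L_0$, and by Theorem \ref{LM}(3) the index increases across each of them by its multiplicity. In the notation of \cite{Gh}, $L_0$ is $\slashed{\mathfrak D}_{A_\Sigma}-\frac52$.

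\subsection{The Critical Rates}
\begin{prop}\label{spectrum}
The eigenvalues of $L_0$ in $(-4,0)$ are $-2$, with multiplicity $1$, and $-1$, with multiplicity $8$.
\end{prop}
\begin{proof}
We complexify all modules without changing notation. By the Peter--Weyl theorem, $L^2(Spin(7))$ is the Hilbert sum of the spaces $V^*\otimes V$, and $R$ acts on the second factor. So the multiplicity of $\nu$ is
\[
\sum_V\dim V\cdot\dim\big(E_V(\nu)\otimes\fg\big)^{G_2},
\]
where $E_V(\nu)\subset V\oplus(\fm\otimes V)$ is the $\nu$-eigenspace of $B_\tau-\diag(6,2)$. Since $\fg=\fm\oplus\fh$, the second factor counts the copies of $\fm$ and $\fh$ in $E_V(\nu)$.

Let $\nu\in(-4,0)$. The equations defining $E_V(\nu)$ are
\[
d^*v=(\nu+6)u,\qquad du+Kv=(\nu+2)v.
\]
Applying $d^*$ to the second gives $d^*du=\nu(\nu+6)u$, so $u=0$. Hence $d^*v=0$ and $Kv=(\nu+2)v$. If $v\ne0$ lies in a copy of $W\in\{\fm,\fh\}$, then (\ref{key}) gives
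\[
c_V-c_W=\nu\left(\nu+\tfrac{14}3\right)<0.
\]
By (\ref{cas}), either $V$ is trivial, or $W=\fh$ and $V$ is $\R^8$ or $V_7$.

If $V$ is trivial, then $\fm\otimes V=\fm$ and $B_\tau=0$. This contributes $\nu=-2$ with multiplicity $1$.

In the other two cases, $V$ restricts to $G_2$ as $\R\oplus\R^7$ or $\R^7$. By (\ref{mm}), $\fm\otimes V$ contains exactly one copy of $\fh$, formed by the elements $v_b=Xe_b$ with $X\in\fh$. By Schur's lemma, $d^*$ vanishes on this copy and $K$ acts on it by a scalar. Also by (\ref{mm}), the $\R^7$-component of $\tau_ay$ is $\beta\,e_a\times y$ for all $y\in\R^7$, with some constant $\beta$. Applying the derivation $X$ to $\epsilon_{cab}\,e_a\times e_b=6e_c$ gives $\epsilon_{cab}\,e_a\times Xe_b=3Xe_c$. So the scalar is $3\beta$, and $\nu=3\beta-2$.

For $V=\R^8$, equation (\ref{Ia}) gives $\beta=\frac13$. This contributes $\nu=-1$ with multiplicity $8$. For $V=V_7$, we have $6\beta^2=-\tau_a\tau_a=8-\frac{16}3$. So $3\beta=\pm2$ and $\nu$ is $0$ or $-4$, which lies outside the interval.
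\end{proof}

\section{The Deformations of the FNFN Instanton}\label{sec5}
\subsection{The FNFN Instanton}
The curvature $F$ of (\ref{ansatz}) satisfies $F_{0c}=\dot\varphi I_c$ and, by (\ref{bracket}), $\frac12\epsilon_{cab}F_{ab}=2(\varphi^2-\varphi)I_c$. So the instanton equation is $\dot\varphi=2\varphi(\varphi-1)$. The \emph{FNFN instanton} is the solution
\[
\varphi(t)=\frac1{1+e^{2t}}.
\]
Shifting $t$ amounts to a dilation of $\R^8$, which preserves the weighted spaces, so this normalisation loses nothing. The connection with $\varphi=1$ is flat. In the trivialisation it defines,
\begin{equation}\label{cartesian}
A=-\frac43\,\frac{\pi_{21}(x\wedge dx)}{1+|x|^2},
\end{equation}
where $\pi_{21}$ is the orthogonal projection to $\Lambda^2_{21}=\fg$. Thus $A$ is smooth on $\R^8$, and it converges to $A_\Sigma$ with rate $-2$.

\begin{lem}\label{modes}
The form $\iota_xF$ lies in $\mathcal I(A,\nu)$ for $\nu>-2$. For $y\in\R^8$, the form $\iota_yF$ lies in $\mathcal I(A,\nu)$ for $\nu>-1$. Together these forms span a space of dimension $9$.
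\end{lem}
\begin{proof}
Let $Y=\lambda x+y$. The Bianchi identity gives $d_A\iota_YF=\nabla_YF+2\lambda F$, which lies in $\Lambda^2_{21}\otimes\fg$. Instantons are Yang--Mills and $\nabla Y$ is symmetric, so $d_A^*\iota_YF=0$. We have $\iota_xF=\dot\varphi\,e^aI_a=O(r^{-3})$ and $\iota_yF=O(r^{-2})$, with the corresponding decay of derivatives.

By (\ref{cartesian}), $F(0)$ is a non-zero multiple of $\pi_{21}$. Hence $\iota_yF(0)\neq0$ for $y\ne0$, while $\iota_xF$ is non-zero but vanishes at the origin. This proves independence.
\end{proof}

\subsection{A Lower Bound on Decay}
In this subsection $\|\cdot\|$ is the norm of $L^2(S^7)$.

\begin{prop}\label{decay}
Let $w\not\equiv0$ be a smooth solution of $\dot w=\pm L_\varphi w$ on $\R\times S^7$, with $\|w(t)\|=O(e^{mt})$ as $t\to-\infty$. Then there is $C>0$ such that $\|w(t)\|\ge Ce^{(m-14/3)t}$ for $t\ge0$.
\end{prop}
\begin{proof}
On a maximal interval where $w(t)\ne0$, put
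\[
N=\frac{d}{dt}\log\|w\|=\pm\frac{\langle L_\varphi w,w\rangle}{\|w\|^2}.
\]
Since $L_\varphi$ is self-adjoint,
\[
\dot N=2\left(\frac{\|L_\varphi w\|^2}{\|w\|^2}-N^2\right)\pm\dot\varphi\,\frac{\langle B_{\ad}w,w\rangle}{\|w\|^2}\ge\tfrac{14}3\dot\varphi,
\]
by the Cauchy--Schwarz inequality, Corollary \ref{bound} and $\dot\varphi<0$. Therefore the function
\[
h(t)=\log\|w(t)\|+\tfrac73\log(1+e^{2t})-mt
\]
has $\ddot h=\dot N-\frac{14}3\dot\varphi\ge0$. A convex function cannot tend to $-\infty$ at a finite endpoint, so the interval is all of $\R$. By hypothesis $h$ is bounded above as $t\to-\infty$, and being convex it is then non-decreasing. The inequality $h(t)\ge h(0)$ gives the claim.
\end{proof}

\begin{cor}\label{vanish}
We have $\mathcal I(A,\nu)=0$ for $\nu<-\frac{11}3$, and $\mathcal O(A,\nu)=0$ for non-critical $\nu>-\frac43$.
\end{cor}
\begin{proof}
An element $\alpha$ of the kernel is smooth. The corresponding solution $w$ of $\dot w=L_\varphi w$ is $O(r)$ at the origin and $O(r^\nu)$ at infinity. If $\alpha\ne0$, Proposition \ref{decay} gives $\nu\ge1-\frac{14}3$.

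By Theorem \ref{LM}, the cokernel is dual to a space of smooth solutions $\sigma=O(r^{-6-\nu})$ of the adjoint equation. The solution $z=r^6\sigma$ of (\ref{adjoint}) is $O(r^6)$ at the origin and $O(r^{-\nu})$ at infinity. If $\sigma\ne0$, Proposition \ref{decay} gives $-\nu\ge6-\frac{14}3$.
\end{proof}

\subsection{The Main Result}
\begin{thm}\label{main}
Let $A$ be the FNFN instanton. Every rate $\nu\in(-2,0)\setminus\{-1\}$ is non-critical, and
\[
\virtualdim\mathcal M(A_\Sigma,\nu)=\begin{cases}1&\text{if }\nu\in(-2,-1),\\ 9&\text{if }\nu\in(-1,0).\end{cases}
\]
Moreover $\mathcal O(A,\nu)=0$. The space $\mathcal I(A,\nu)$ is spanned by $\iota_xF$ in the first case, and by $\iota_xF$ and the forms $\iota_yF$ in the second.
\end{thm}
\begin{proof}
By Proposition \ref{spectrum} and Theorem \ref{LM}, there is an integer $n$ such that the index is $n$ on $(-4,-2)$, $n+1$ on $(-2,-1)$ and $n+9$ on $(-1,0)$. We apply Corollary \ref{vanish} at two rates. At $\nu=-\frac{15}4$ the kernel is zero, so $n\le0$. At $\nu=-\frac54$ the cokernel is zero and the kernel contains $\iota_xF$, so $n+1\ge1$. Hence $n=0$, which proves the formula.

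For $\nu>-\frac43$ the cokernel vanishes, so the kernel has dimension $1$ or $9$, and Lemma \ref{modes} provides a basis. For $-2<\nu\le-\frac43$ the kernel is contained in $\mathcal I(A,-\frac54)=\R\,\iota_xF$. As the index is $1$, the kernel is this line and the cokernel vanishes.
\end{proof}

The infinitesimal deformations all come from symmetries of $\R^8$, and this determines the moduli space locally.

\begin{cor}
Near $[A]$, the space $\mathcal M(A_\Sigma,\nu)$ is a smooth manifold. It consists of the dilates of $A$ if $\nu\in(-2,-1)$, and of the translated dilates of $A$ if $\nu\in(-1,0)$.
\end{cor}
\begin{proof}
Smoothness follows from Theorems \ref{kuranishi} and \ref{main}. Let $A_{\lambda,y}$ be the pull-back of (\ref{cartesian}) under $x\mapsto e^\lambda x+y$, where we take $y=0$ if $\nu<-1$. The explicit formula shows that this is a smooth family of instantons in $\mathcal A$. Its derivative at $(0,0)$ in the direction $(\lambda,y)$ is $\iota_YF+d_A(\iota_yA)$, where $Y=\lambda x+y$ and $\iota_yA\in W^{k+2}_\nu$.

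The gauge fixing map $s$ of Section \ref{sec3} has derivative $1-d_A\Delta_A^{-1}d_A^*$ at $0$, which removes the second term. So the map $(\lambda,y)\mapsto s(A_{\lambda,y}-A)$ into the manifold $\mathcal F^{-1}(0)$ has derivative $Y\mapsto\iota_YF$. By Theorem \ref{main} this is an isomorphism onto the tangent space $\mathcal I(A,\nu)$, and the inverse function theorem completes the proof.
\end{proof}

\end{document}
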